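# From di-sk trees to Kazhdan–Lusztig polynomials: real-rootedness for braid matroids and Dowling geometries of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kazhdan–Lusztig polynomial and the $Z$-polynomial of the complete graph $K_n$ have only simple negative zeros for all sufficiently large $n$, and that consecutive polynomials interlace. This establishes the real-rootedness and interlacing conjectures of Gedeon–Proudfoot–Young and Proudfoot–Xu–Young for all but finitely many braid matroids. The same holds for Dowling geometries, with a threshold independent of the group. We also prove real-rootedness in every size for series–parallel matroids counted by rank and for a refined enumeration of di-sk trees.

## 1. Introduction

A *di-sk tree* is a binary tree with nodes labelled $\oplus$ or $\ominus$, in which no node has the same label as its right child. Let $\mathsf{omi}$ count the $\ominus$-nodes. Let $\mathsf{top}$ and $\mathsf{rpop}$ count the initial $\oplus$-nodes in preorder and in reverse preorder. Li, Lin and Zhao [LLZ] constructed an involution that preserves $\mathsf{omi}$ and exchanges $\mathsf{top}$ and $\mathsf{rpop}$.

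By [FLZ], the series $w=\sum_T t^{\mathsf{omi}(T)}z^{|T|+1}$ satisfies $w=z\phi(w)$, where
$$\phi(w)=\frac{(1+w)(1+tw)}{1-tw^2}.$$
Fu, Lin and Zeng [FLZ] conjectured that its coefficients are real-rooted polynomials in $t$. Z. Zhang proved this, with interlacing, in a 2026 preprint (see the account in [Al, §1]).

The labelled counterpart of this equation, $dw/dz=\phi(w)$, counts series–parallel networks. Ferroni and Larson [FL1, FL2] discovered that it governs the Kazhdan–Lusztig polynomials of braid matroids and Dowling geometries. This paper treats the real-rootedness problem for those polynomials.

The Kazhdan–Lusztig polynomials $P_M$ of loopless matroids are determined by three conditions [EPW, PXY, BV]:

- $P_M=1$ in rank $0$.
- $\deg P_M<\frac12\operatorname{rk}M$ in positive rank.
- The sum over flats $Z_M(t)=\sum_F t^{\operatorname{rk}F}P_{M/F}(t)$ satisfies $Z_M(t)=t^{\operatorname{rk}M}Z_M(1/t)$.

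We write $P_n$ and $Z_n$ for the polynomials of the rank $n$ Dowling geometry of a finite group $G$. For trivial $G$ this is the braid matroid, the graphic matroid of $K_{n+1}$. For $|G|=2$ it is the matroid of the root system $B_n$.

### Previous results

Elias, Proudfoot and Wakefield [EPW] conjectured that $P_M$ is log-concave. Real-rootedness, and interlacing under contraction, were conjectured for $P_M$ in [GPY] and for $Z_M$ in [PXY].

In general, $P_M$ has nonnegative coefficients [BHMPW] and $Z_M$ is $\gamma$-positive [FMSV]. Cheng and Liu [CL] showed that $P_M$ need not be unimodal, so real-rootedness depends on the family. It is known, for example, for fans, wheels and whirls [LXY], thagomizer matroids [Z1], and sparse paving matroids [Z2, XZ].

For braid matroids, the asymptotics of each fixed coefficient are known [PY], as are the generating functions [FL1]. Ferroni and Larson [FL2] leave the real-rootedness of $P_n$ and $Z_n$ open. To my knowledge it has not been proved for infinitely many $n$ for any $G$.

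### New results

Two polynomials *strictly interlace* if their zeros are real and simple, none is shared, and they alternate along the real line.

**Theorem 1.** There is an absolute constant $n_0$ such that, for every $n\ge n_0$ and every finite group $G$:

1. $P_n$ has only simple negative zeros, and $P_n$ and $P_{n+1}$ strictly interlace.
2. $Z_n$ has only simple negative zeros, and $Z_n$ and $Z_{n+1}$ strictly interlace.

In particular, both polynomials are log-concave and unimodal.

I have not computed $n_0$, so finitely many braid matroids are not covered. The next theorem holds in every size.

**Theorem 2.**

1. Let $\sum_{n\ge1}W_n(t)z^n/n!$ solve $w'=\phi(w)$. Then $W_n$ has $n-1$ simple negative zeros, and $W_n$ and $W_{n+1}$ strictly interlace.
2. For $0\le k<n$, let $S_{n,k}(t)$ count by $\mathsf{omi}$ the di-sk trees with $n$ nodes and $\mathsf{top}=k$. Then $S_{n,k}/t$ has $n-k-1$ simple negative zeros, and these polynomials strictly interlace for consecutive $k$.

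By [FL1], $tW_n(t)$ counts connected series–parallel matroids on $n+1$ labelled elements by rank. By [LLZ], part 2 also holds with $\mathsf{rpop}$ in place of $\mathsf{top}$.

**Corollary 3.** The conclusion of Theorem 1(2) holds for all but finitely many pairs $(n,|G|)$.

A limiting distribution of zeros would not suffice for Theorem 1, because every zero must be accounted for. Zeros of modulus larger than about $e^{-\sqrt n}$ come from two conjugate branch points (§5). The smaller ones are governed by a Jacobi theta function (§6). The two descriptions match exactly, and together they give as many real zeros as the degree allows (§7).

## 2. The generating functions

From now on $w=w(z)$ solves $w'=\phi(w)$ with $w(0)=0$. Equivalently,
$$z=\log(1+w)+t^{-1}\log(1+tw)-w. \tag{1}$$
Put $A=(1+w)(1+tw)e^{-tw^2/2}$. Differentiation gives
$$\frac{d}{dz}\log A=1+t+tw. \tag{2}$$
Both (1) and $A$ are preserved by the substitution
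$$(t,z,w)\mapsto(1/t,\;tz,\;tw). \tag{3}$$

Let $\kappa=1/|G|$, so that either $\kappa=1$ or $0<\kappa\le\frac12$. The following is a form of the results of [FL1, FL2]. We include a direct proof.

**Proposition 4.** With $x=(e^{tz}-1)/t$,
$$\sum_{n\ge0}\kappa^nZ_n(t)\frac{z^n}{n!}=A^\kappa,\qquad \sum_{n\ge0}\kappa^nP_n(t)\frac{x^n}{n!}=(Ae^{-tz})^\kappa .$$

*Proof.* Define polynomials $Z_n,P_n$ by these formulas. We check the three defining conditions. Clearly $P_0=1$.

By [Do], a flat of corank $k$ is a subset of $[n]$ partitioned into $k$ blocks, where a block of size $b$ carries one of $|G|^{b-1}$ labellings. Its contraction simplifies to the Dowling geometry of rank $k$. The numbers $N(n,k)$ of such flats therefore satisfy
$$\sum_nN(n,k)\frac{(\kappa z)^n}{n!}=e^{\kappa z}\frac{\kappa^k(e^z-1)^k}{k!}.$$
It follows that $Z_n=\sum_kN(n,k)t^{n-k}P_k$. The symmetry (3) shows that $Z_n$ is palindromic.

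For the degree bound, put $t=p^{-2}$ and $w=pv$. Let
$$E=t(\log(1+w)-w)=-v^2/2+pv^3/3-\cdots .$$
In $\mathbb Q[p][[v]]$ we have
$$x/p=(p+v)e^E-p=v+O(v^2),\qquad Ae^{-tz}=(1+pv)e^{-v^2/2-E}\equiv1\pmod p .$$
Hence $p^nP_n(p^{-2})\in p\,\mathbb Q[p]$ for $n\ge1$, which says that $\deg P_n<n/2$. ∎

At $t=0$ we have $A=1+w=e^z$, so $P_n(0)=Z_n(0)=W_n(0)=1$.

## 3. Results in every size

Fix a real quadratic $Q$ without real zeros. Let $\mathcal R$ be the set of functions $p/Q^r$ with $p$ real-rooted and $1\le\deg p\le2r$. This set is closed under products.

**Lemma 5.** If $g\in\mathcal R$, then $g'\in\mathcal R$. If moreover $g'(a)=0\ne g(a)$, then $g(a)g''(a)<0$.

*Proof.* Let $p$ have degree $d$ and $e$ distinct zeros, and write $g'=p_1/Q^{r+1}$. The multiple zeros of $p$ give $d-e$ zeros of $p_1$. Each of the $e-1$ gaps between zeros of $p$ contains a local maximum of $|g|$. This accounts for $d-1$ zeros of $p_1$.

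If $d<2r$, then $\deg p_1=d+1$, and each of the two unbounded intervals contains another local maximum.

If $d=2r$, then $\deg p_1\le d$. Consider the maximum of $|g|$ on the remaining arc of $\mathbb R\cup\{\infty\}$. Either it occurs at a finite point, giving one more zero, or $g=g(\infty)+O(w^{-2})$ and $\deg p_1\le d-1$.

In every case we have found all zeros of $p_1$. Those that are not zeros of $g$ are simple and are local maxima of $|g|$. ∎

We combine this with Sturm's criterion. Let $p_0,p_1,\dots$ be real polynomials with $\deg p_j=j$ and with positive constant and leading coefficients. Suppose that $p_{j-1}p_{j+1}<0$ at each negative zero of $p_j$ where $p_{j-1}\ne0$. Then all $p_j$ have simple negative zeros, and consecutive ones strictly interlace. This follows by induction from the signs of $p_{j+1}$ at $0$, at the zeros of $p_j$, and at $-\infty$.

*Proof of Theorem 2.* (1) By (3), $W_n$ is palindromic of degree $n-1$. Fix $t<0$ and take $Q=1-tw^2$. The functions $g_1=\phi$ and $g_{j+1}=\phi g_j'$ lie in $\mathcal R$, and $W_j=g_j(0)$. If $W_{j+1}=0\ne W_j$, then $g_j'(0)=0$ and $W_{j+2}=g_j''(0)$. Lemma 5 gives $W_jW_{j+2}<0$, so Sturm's criterion applies.

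(2) Let $X$, $U$ and $V$ count all di-sk trees, those whose root is not $\oplus$, and those whose root is not $\ominus$. Each includes the empty tree, and $z$ marks nodes. Then $V=1+zXU$ and $U=1+tzXV$.

A tree with $\mathsf{top}=k$ is a left chain of $k$ nodes $\oplus$ carrying $k+1$ trees counted by $U$. With $v=zU$, this gives $X=U/(1-v)$. Eliminating $X$ and $V$, we find
$$U=\psi(v):=\frac{(1-v)(1-v+tv)}{(1-v)^2-tv^2}=1+\frac{tv}{(1-v)^2-tv^2}.$$
Lagrange inversion gives
$$S_{n,k}=[z^{n+1}]v^{k+1}=\tfrac{k+1}{n+1}[v^{n-k}]\psi^{n+1}.$$
For $1\le j\le n$, the polynomial $t^{-1}[v^j]\psi^{n+1}$ has degree $j-1$, constant term $(n+1)j$ and leading coefficient $\binom{n+1}{j}$. For $t<0$ we have $\psi^{n+1}\in\mathcal R$, with $Q=(1-v)^2-tv^2$. Lemma 5, applied to its derivatives at $0$, verifies Sturm's criterion. ∎

*Proof of Corollary 3, given Theorem 1.* It suffices to fix $n$ and let $\kappa\to0$. For $n\ge2$, Proposition 4 and (2) give $\kappa^{n-1}Z_n\to tW_{n-1}$ coefficientwise. So $Z_n$ has a simple real zero near each of the $n-2$ zeros of $W_{n-1}$. It also has a zero asymptotic to $-\kappa^{n-1}$, and the reciprocal of that zero. This locates all $n$ zeros, and interlacing follows from Theorem 2(1). The case $Z_1=1+t$ is immediate. ∎

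## 4. Analytic continuation

Put $t=-s$ with $s=\varepsilon^2$ and $\varepsilon>0$. We treat two cases together.

- **Case Z:** $F_n=Z_n$, $\eta=0$, $x=z$, and $0<s\le1$.
- **Case P:** $F_n=P_n$, $\eta=s$, $x=(1-e^{-sz})/s$, and $0<s<\infty$.

Let $c_n(s)=\kappa^nF_{n+1}(-s)$. Differentiating Proposition 4 in $x$ gives
$$f(x):=\sum_{n\ge0}c_n(s)\frac{x^n}{n!}=(1-s+\eta-sw)\,e^{\eta z}\,(Ae^{\eta z})^\kappa. \tag{4}$$
All estimates below are uniform in $\kappa$.

The map (1) has critical points $\pm w_c$, where $w_c=i/\varepsilon$. Let $z_c=L+i\theta$ be the image of $w_c$, using principal logarithms. Put
$$\omega=(1+w_c)(1-sw_c)=2+i(\varepsilon^{-1}-\varepsilon),\qquad \gamma=\arg\omega\in(-\tfrac\pi2,\tfrac\pi2).$$

**Lemma 6.** For every $s>0$:

(a) Both $\theta$ and $s\theta$ lie in $(0,\pi/2)$.

(b) The function $w(z)$ extends analytically to $\Omega=\mathbb C\setminus\{L+ib:|b|\ge\theta\}$. On $\operatorname{Re}z<L$ it is a convergent power series in $e^z$ with constant term $-1$. On $\operatorname{Re}z>L$ it is a convergent power series in $e^{-sz}$ with constant term $1/s$.

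(c) Near $z_c$ in $\Omega$, it is a convergent power series in the principal square root of $\tau=i(z-z_c)$, and
$$w=w_c-i\sqrt{\omega/\varepsilon}\,\sqrt\tau+O(\tau). \tag{5}$$

*Proof.* (a) We have
$$\theta=\arctan(1/\varepsilon)+\varepsilon^{-2}\arctan\varepsilon-1/\varepsilon<\pi/2 .$$
At $w=ib$ with $0<b<1/\varepsilon$, the real part of $dz/dw$ is $(1-s^2b^4)/|(1+ib)(1-isb)|^2>0$. Hence $\theta>0$. Finally, $s\,\theta(s)=\theta(1/s)$.

(b) Let $\mathbb D$ be the open disc with diameter $[-1,1/s]$. Its boundary passes through $\pm w_c$. On the upper semicircle $w=a+re^{i\psi}$ one computes
$$\frac{dz}{d\psi}=-\frac{1+sw^2}{2sr\sin\psi},\qquad\text{so}\qquad\frac{d\operatorname{Im}z}{d\psi}=-\operatorname{Re}w .$$
Thus $\operatorname{Im}z\ge\theta$ on the upper semicircle, and $\operatorname{Im}z\le-\theta$ on the lower one. Also $\operatorname{Re}z\to-\infty$ as $w\to-1$, and $\operatorname{Re}z\to+\infty$ as $w\to1/s$. By the argument principle, each point of the strip $|\operatorname{Im}z|<\theta$ has exactly one preimage in $\mathbb D$, counted with multiplicity. This defines $w$ on the strip.

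Now continue the solution of $w'=\phi(w)$ along a path that avoids the line $\operatorname{Re}z=L$. The identity
$$\operatorname{Re}z=\log|1+w|-s^{-1}\log|1-sw|-\operatorname{Re}w$$
persists, and its right side equals $L$ at $\pm w_c$. So $w$ stays a positive distance from $\pm w_c$. Away from these two points $\phi$ is analytic and bounded, so the continuation never stops. By the monodromy theorem, $w$ extends to both half-planes.

As functions of $w$, the quantities $e^z$ and $e^{-sz}$ are local coordinates at $-1$ and $1/s$ respectively. This gives the two power series for large $|\operatorname{Re}z|$. The resulting periodicity extends to each half-plane by the identity theorem, so the series converge throughout.

(c) We have $\tau=-(\varepsilon/\omega)(w-w_c)^2+\cdots$, so (5) is one of the two local inverses. The inward normal to $\mathbb D$ at $w_c$ has direction $-i\omega$. It makes an angle $|\gamma|/2<\pi/4$ with $-i\sqrt\omega$. For small $\tau>0$ the inverse (5) therefore lies in $\mathbb D$, and so it is our branch. ∎

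Let $x_c=x(z_c)$ and $\alpha=\arg x_c$. By (a), both $x_c$ and $e^{\eta z_c}x_c$ have positive imaginary part. Hence $\alpha$ and $\alpha+\eta\theta$ lie in $(0,\pi)$. Define the continuous function
$$\Theta_n(s)=(n-\tfrac12)\alpha-(\tfrac32+\kappa)\eta\theta-(\tfrac12+\kappa)\gamma+\tfrac{3\pi}4. \tag{6}$$

**Lemma 7.** The function $f$ is analytic at every point of $|x|\le|x_c|$ other than $x_c$ and $\bar x_c$. Near $x_c$,
$$f=f(x_c)+\beta\sqrt{1-x/x_c}+O(1-x/x_c),$$
where $-\beta x_c^{-n}$ is a positive multiple of $e^{-i\Theta_n}$.

*Proof.* By (2), $\log A$ is analytic on $\Omega$. This proves the first claim in Case Z.

In Case P put $Y=e^{-sz}=1-sx$ and $Y_c=e^{-sz_c}$. On $\operatorname{Re}z>L$, the derivative $1-sw$ of $\log(Ae^{sz})$ is a power series in $Y$ without constant term. Hence $f$ is analytic in $Y$ off the set
$$\{|Y|=|Y_c|,\ |\arg Y|\ge s\theta\}\cup(-\infty,-|Y_c|].$$
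On this set $|Y-1|\ge|Y_c-1|$, with equality only at $Y_c$ and $\bar Y_c$. The first claim follows.

Both $dz/dw$ and $dA/dw$ vanish at $w_c$. So by (4), $df/dw$ at $w_c$ is nonzero, with argument $\pi+(1+\kappa)\eta\theta+\kappa\gamma$. As $x\to x_c$ along the radius, $\tau\sim-ie^{\eta z_c}x_c(1-x/x_c)$. By (5),
$$\arg(w-w_c)\to-\tfrac\pi2+\tfrac\gamma2+\tfrac12\left(\alpha+\eta\theta-\tfrac\pi2\right).$$
Adding the two arguments gives $\arg\beta$, and (6) follows. ∎

### Rescaling for small $s$

Put $u=\varepsilon w$. Then $\varepsilon e^z=\chi(u,\varepsilon)$ and $Ae^{-z}=B(u,\varepsilon)$, where
$$\chi=(u+\varepsilon)\exp\Big(\frac{u^2}2+\frac{\varepsilon u^3}3+\frac{\varepsilon^2u^4}4+\cdots\Big),\qquad B=(1-\varepsilon u)\exp\Big(-\frac{\varepsilon u^3}3-\frac{\varepsilon^2u^4}4-\cdots\Big).$$
These functions are analytic for $|\varepsilon u|<1$, including at $\varepsilon=0$. The only zeros of $\partial_u\chi$ are simple zeros at $\pm i$. Evaluating $\chi$ at $i$ gives
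$$z_c=\log(1/\varepsilon)-\tfrac12+\tfrac{i\pi}2+O(\varepsilon)\qquad(\varepsilon\to0). \tag{7}$$
With $\mu=\kappa+(1+\kappa)\eta$, formula (4) becomes
$$f=e^{\mu z}\big(1+\varepsilon g(u,\varepsilon)\big),\qquad g(u,0)=-u-\kappa\big(u+u^3/3\big), \tag{8}$$
where $g$ is also analytic for $|\varepsilon u|<1$.

For $\varepsilon\le1$ we claim that
$$|u|\le14\quad\text{on}\quad\Omega^-=\{\operatorname{Re}z<L\}\cup\{|\operatorname{Im}z|<\theta,\ \operatorname{Re}z<L+1\}. \tag{9}$$
Indeed, $du/dz=(u+\varepsilon)(1-\varepsilon u)/(1+u^2)$ has modulus at most $3$ when $|u|\ge2$. Integrating along the segment from $z_c$ gives $|u|\le2+3|z-z_c|$. Together with $2\pi i$-periodicity on $\operatorname{Re}z<L$, this proves (9) where $\operatorname{Re}z\ge L-1$. The maximum principle in the variable $e^z$ gives the rest.

## 5. The range governed by the branch points

**Proposition 8.** There is an absolute constant $\Lambda\ge1$ such that the following hold for all large $n$ and all $s\ge e^{-2\sqrt n/\Lambda}$ (with $s\le1$ in Case Z).

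(a) If $|\cos\Theta_n|\ge\frac12$, then $c_n(s)$ has the sign of $\cos\Theta_n$.

(b) If $c_n(s)=0$ and $|\sin\Theta_n|\ge\frac12$, then $c_{n+1}(s)$ has the sign of $-\sin\Theta_n$.

We use Darboux's method in a form that allows the radius and the number of singularities to grow.

**Lemma 9.** Fix $\delta,C>0$. Let $h$ be analytic in $D=\{|y|<R\}$. Let $\Sigma=\{y_k\}$ be a finite set of points outside $D$, at mutual distances at least $2\delta$. Assume:

(i) On $D\cap\{|y-y_k|<\delta\}$ we have $h=\varphi_k\big(\sqrt{|y_k|(1-y/y_k)}\big)$, where $\varphi_k$ is analytic and bounded by $C$ on the disc of radius $2\sqrt\delta$ about $0$.

(ii) On the rest of $D$ we have $|h^{(5)}|\le C$.

Let $\beta_{k,r}$ be the Taylor coefficient of $\varphi_k$ of order $2r$. Then, with an implied constant depending only on $\delta$ and $C$,
$$[y^n]h=\sum_k\ \sum_{r\in\{\frac12,\frac32,\dots,\frac92\}}\beta_{k,r}|y_k|^r(-1)^n\binom rn y_k^{-n}+O\big((1+|\Sigma|)R^{5-n}n^{-5}\big). \tag{10}$$

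*Proof.* Subtract from $h$ all the functions $\beta_{k,r}|y_k|^r(1-y/y_k)^r$. Since $r<5$, each has bounded fifth derivative at distance at least $\delta$ from $y_k$. Near $y_k$ they remove exactly the terms of $h$ whose fifth derivative is unbounded. The difference therefore has fifth derivative $O(1+|\Sigma|)$ on $D$. Apply Cauchy's estimate to that derivative. ∎

*Proof of Proposition 8.* Fix a sufficiently small absolute constant $\varepsilon_0$. In each of three ranges we choose a positive multiple $y$ of $x$ and apply Lemma 9 with $R=|y_c|$ and absolute $\delta,C$. Here $y_c$ is the point corresponding to $x_c$.

In each range, (i) comes from local inversion at a nondegenerate critical point. This inversion is uniform when the parameters vary in a compact set.

**Range 1: $\varepsilon_0\le\varepsilon\le1/\varepsilon_0$.** Take $y=x$, $h=f$ and $\Sigma=\{y_c,\bar y_c\}$. The function $f$ depends continuously on $(\varepsilon,\kappa)$, including at $\kappa=0$. Hence (ii) follows from Lemma 7 and compactness.

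**Range 2: $\varepsilon<\varepsilon_0$.** Take $y=x$ and $h=e^{\mu(z-L)}g(u,\varepsilon)$, so that $f=e^{\mu z}+\varepsilon e^{\mu L}h$. By (7), $L$ is large and $s\asymp e^{-2L}$. On $D$ we have $z=x+O(sL^2)$. Thus $R=L+O(1/L)$ and $|z|<L+1$.

The image of $D$ lies in $\Omega^-$. Indeed, for $a\ge L$ and $\theta\le|b|\le L+1$,
$$|x(a+ib)|\ge|x(a+i\theta)|\ge|x(L+i\theta)| .$$
In Case P the second inequality uses $e^{-sL}\le\cos s\theta$. By (9), $u$ is bounded on $D$. The identities $\varepsilon e^z=\chi(u,\varepsilon)$ and (8) therefore hold throughout $D$.

Let $z_k=L+i\theta_k$ run over the points of $\{z_c,\bar z_c\}+2\pi i\mathbb Z$ with $|\theta_k|\le L$, and let $y_k=x(z_k)$. Condition (i) holds uniformly at $z_c$ and $\bar z_c$, because $\chi$ and $g$ are analytic at $\varepsilon=0$. It holds at the other $z_k$ by periodicity.

Away from the $z_k$, the identity $\varepsilon e^z=\chi(u,\varepsilon)$ keeps $u$ uniformly away from $\pm i$. There $du/dz$ is an analytic function of $u$ with bounded derivatives, and $e^{\eta z}$ and $e^{\mu(z-L)}$ are bounded. Since $d/dx=e^{\eta z}\,d/dz$, condition (ii) follows. Note also that $\partial_ug(i,0)=-1\ne0$.

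Cauchy's estimate on $|x|=2R$ gives
$$(\varepsilon e^{\mu L})^{-1}[x^n]e^{\mu z}=O\big(e^{O(R)}(2R)^{-n}\big).$$
Since $R=O(\sqrt n)$, this term can be absorbed in the error of (10).

**Range 3: $\varepsilon>1/\varepsilon_0$.** This occurs only in Case P. Put $p=1/\varepsilon$, and take $y=\varepsilon x$, $h=f$ and $\Sigma=\{y_c,\bar y_c\}$. The symmetry (3) replaces $(\varepsilon,u,e^z)$ by $(p,-u,Y)$. It gives
$$y=p-\chi(-u,p),\qquad f=\frac{p-u}{\chi(-u,p)}\,B(-u,p)^\kappa .$$
Both expressions are analytic at $p=0$, where they equal $ue^{u^2/2}$ and $e^{-u^2/2}$. In particular,
$$y_c\to ie^{-1/2}\qquad(s\to\infty). \tag{11}$$

Since $|Y_c|\ge2$, a point of $D$ with $|Y|\ge|Y_c|$ has $|\arg Y|<s\theta$ and $|Y|\le2|Y_c|$. So (9), applied with parameter $p$, bounds $u$ on $D$. Conditions (i) and (ii) now follow as in Range 2.

**Extracting signs.** In all three ranges, for large $n$,
$$|\beta_{c,1/2}|\asymp1,\qquad\operatorname{Im}y_c\asymp1,\qquad|\Sigma|=O(R),\qquad R\le2\sqrt n/\Lambda .$$
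The implied constants do not depend on $\Lambda$.

Let $a_n=[y^n]f$, divided by $\varepsilon e^{\mu L}$ in Range 2. It is a positive multiple of $c_n$. By Lemma 7 and the inequality $(-1)^n\binom{1/2}{n}<0$, the terms of (10) with $r=\frac12$ at $y_c$ and $\bar y_c$ sum to
$$M\cos\Theta_n,\qquad\text{where } M>0,\quad M\asymp R^{1/2-n}n^{-3/2}.$$
The terms with $r\ge\frac32$ at these two points are $O(MR/n)$.

Other points $y_k$ occur only in Range 2. For them $|\theta_k|>3\pi/2$ and $|y_k|^2-R^2\asymp\theta_k^2$. Their terms are therefore $O(Me^{-c\Lambda^2\theta_k^2})$, for an absolute $c>0$.

Next consider $a_{n+1}-\operatorname{Re}(1/y_c)\,a_n$. Each term of (10) is now multiplied by
$$\frac{n-r}{n+1}\,y_k^{-1}-\operatorname{Re}(1/y_c).$$
At $y_c$ this factor is $(-i+o(1))\operatorname{Im}(y_c)/R^2$, and at $\bar y_c$ it is the conjugate. At the other points it is $O(|\theta_k|/R^2)$. The remainder in (10), relative to $M/R^2$, contributes $O(R^{13/2}n^{-7/2})=O(n^{-1/4})$. Consequently
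$$\frac{a_n}M=\cos\Theta_n+e_1,\qquad\frac{a_{n+1}-\operatorname{Re}(1/y_c)\,a_n}{M\operatorname{Im}(y_c)/R^2}=-\sin\Theta_n+e_2,$$
where
$$|e_1|,\ |e_2|\le O\Big(\sum_{|\theta_k|>3\pi/2}|\theta_k|e^{-c\Lambda^2\theta_k^2}\Big)+o(1).$$
Fix $\Lambda$ so large that the first term is at most $\frac18$. Both errors are then less than $\frac14$ for large $n$, which proves (a) and (b). ∎

## 6. The exponentially small zeros

Put $J=\lceil\Lambda\sqrt n\rceil$.

**Proposition 10.** For large $n$, the polynomial $c_n$ has zeros $0<\sigma_0<\dots<\sigma_J$ with $(-1)^jc_{n+1}(\sigma_j)<0$. Moreover,
$$\log(1/\sigma_J)=\frac{2n}{2J+\kappa}+1+o(1). \tag{12}$$

*Proof.* **Step 1: an alternating series.** For small $\varepsilon$, expand $g=\sum_{k\ge0}g_k(\varepsilon)\xi^k$ in the variable $\xi=\chi(u,\varepsilon)=\varepsilon e^z$. By (8),
$$c_n=\Pi_0+\sum_{k\ge0}g_k(\varepsilon)\varepsilon^{k+1}\Pi_k,\qquad\Pi_k=\prod_{i=0}^{n-1}(\mu+k+i\eta). \tag{13}$$
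For $k\ge1$, Lagrange inversion gives
$$g_k=\frac1{2\pi ik}\oint_{|u|=1}\partial_ug\;\chi^{-k}\,du .$$
On the unit circle, $|\chi(u,0)|\ge e^{-1/2}$ and $\chi(u,\varepsilon)=\chi(u,0)(1+O(\varepsilon))$. Hence
$$g_k(0)=O(e^{k/2}),\qquad g_k(\varepsilon)-g_k(0)=O\big(\varepsilon e^{k/2+Ck\varepsilon}\big). \tag{14}$$

At $\varepsilon=0$ we have $\xi=ue^{u^2/2}$ and $\xi\frac{d}{d\xi}(u+u^3/3)=u$. So $g_k(0)=0$ for even $k$, and $g_{2j-1}(0)=(-1)^jb_j$, where
$$b_j=\Big(1+\frac\kappa{2j-1}\Big)\frac{(2j-1)^{j-2}}{2^{j-1}(j-1)!}\qquad(j\ge1).$$
Stirling's series gives
$$b_j\asymp j^{-3/2}e^j,\qquad b_{j+1}/b_j\to e,\qquad b_{j-1}b_{j+1}/b_j^2=1+O(j^{-2}).$$

Put $b_0=1$, $\lambda_0=\kappa$, and $\lambda_j=2j-1+\kappa$ for $j\ge1$. Let $T_j=b_j\lambda_j^ns^j$. We claim that for $\varepsilon\le\exp(-n^{2/5})$,
$$c_n(s)=\sum_{j\ge0}(-1)^jT_j+O\Big(n^{-2}\sum_{j\ge0}T_j\Big). \tag{15}$$

Each factor of $\Pi_k$ lies between $k+\kappa$ and $k+\kappa+(n+1)s$. Since $T_1=(1+\kappa)^{n+1}s$, it follows that
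$$(1+\varepsilon g_0)\Pi_0=T_0+O(\varepsilon T_0)+O\big(n^2(2/3)^nT_1\big).$$
For $k\ge1$, replace $g_k(\varepsilon)\Pi_k$ in (13) by $g_k(0)(k+\kappa)^n$. By (14), the error is $O(E_k)$, where
$$E_k=\varepsilon^{k+2}e^{k/2+Ck\varepsilon}(k+\kappa)^n .$$
We bound $E_k$ in three cases.

- If $k=2j-1\le n^{2/3}$, then $E_k=O(n\varepsilon T_j)$.
- If $k=2j-2\le n^{2/3}$, then $E_k=O\big(n(1-1/\lambda_j)^nT_j\big)=O\big(ne^{-n^{1/3}/2}T_j\big)$.
- If $k\ge n^{2/3}-1$, then $E_{k+1}/E_k\le2\varepsilon e^{n/k}\le\frac12$.

Summing these bounds proves (15).

**Step 2: separated windows.** Let $s_j$ be the value of $s$ at which $T_j=T_{j+1}$, so that $T_{j+1}/T_j=s/s_j$. Put
$$q_j=s_{j-1}/s_j=T_{j-1}T_{j+1}/T_j^2 .$$
For $j\ge2$ and large $n$,
$$q_j=\big(1+O(j^{-2})\big)\big(1-4/\lambda_j^2\big)^n\le e^{-n/(2j^2)}. \tag{16}$$
Also
$$q_1=\frac{3+\kappa}{6(1+\kappa)^2}\Big(\frac{\kappa(3+\kappa)}{(1+\kappa)^2}\Big)^n .$$
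This equals $\frac16$ if $\kappa=1$, and is at most $(7/9)^n$ if $\kappa\le\frac12$.

So the $s_j$ increase, and $q_j\le\bar q:=e^{-1/(3\Lambda^2)}$ for $1\le j\le J+1$. The windows
$$s=\zeta s_j,\qquad\bar q^{1/3}\le\zeta\le\bar q^{-1/3}\qquad(0\le j\le J)$$
are therefore disjoint. Since $\lambda_J+1=2J+\kappa$,
$$\log\frac1{s_J}=n\log\frac{\lambda_J+2}{\lambda_J}+\log\frac{b_{J+1}}{b_J}=\frac{2n}{2J+\kappa}+1+o(1). \tag{17}$$
Thus (15) applies to both $c_n$ and $c_{n+1}$ in every window. In the $j$th window, the terms $T_i$ decrease geometrically, with ratio at most $\bar q^{2/3}$, as $i$ moves away from $\{j,j+1\}$.

**Step 3: a theta function.** Take any sequence of triples $(n,\kappa,j)$ with $n\to\infty$ and $0\le j\le J$. Exclude for now the pairs $(\kappa,j)=(1,0)$ and $(1,1)$. Pass to a subsequence along which $e^{-n/(j+1)^2}$ tends to a limit $q\in[0,\bar q]$.

If $q>0$, then $j\to\infty$, and (16) gives $q_{j+l}\to q$ for each fixed $l$. If $q=0$, then $q_{j+1}\to0$, and also $q_j\to0$ when $j\ge1$. In both cases
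$$T_{j+l}/T_j\to\zeta^lq^{l(l-1)/2},$$
with the conventions $0^0=1$ and $T_i=0$ for $i<0$.

By (15), dominated convergence and Jacobi's triple product identity,
$$\frac{(-1)^jc_n}{T_j}\to\vartheta(\zeta):=\sum_{l\in\mathbb Z}(-\zeta)^lq^{l(l-1)/2}=(1-\zeta)\prod_{i\ge1}(1-q^i)(1-q^i\zeta)(1-q^i/\zeta),$$
uniformly on the window. Passing from $n$ to $n+1$ multiplies $T_i$ by $\lambda_i$. In the same way, therefore,
$$\frac{(-1)^j(c_{n+1}-\lambda_jc_n)}{(\lambda_{j+1}-\lambda_j)T_j}\to\zeta\vartheta'(\zeta).$$

The infinite product is positive on the window. So $\vartheta$ vanishes there only at $\zeta=1$, and $\vartheta'(1)<0$. Hence $c_n$ has a zero $\sigma_j=s_j(1+o(1))$ in the window, and $(-1)^jc_{n+1}(\sigma_j)<0$. The sequence was arbitrary, so this holds for all large $n$, uniformly in $\kappa$ and $j$. Now (12) follows from (17).

**Step 4: the first two zeros when $\kappa=1$.** Put $s=2^{-n-1}\zeta$ with $1\le\zeta\le5$. Then $T_0=1$, $T_1=\zeta$ and $T_2=\zeta^2/6$, and the remaining terms are negligible. By (15),
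$$c_n\to1-\zeta+\zeta^2/6,\qquad c_{n+1}\to1-2\zeta+2\zeta^2/3 .$$
The first limit has simple zeros at $3-\sqrt3$ and $3+\sqrt3$. At these points the second limit equals $3-2\sqrt3<0$ and $3+2\sqrt3>0$. This gives $\sigma_0<\sigma_1$ with the required signs. Finally, $\sigma_1<\sigma_2$ because $q_2\to0$. ∎

## 7. Proof of Theorem 1

**Matching the two ranges.** By (12), Proposition 8 applies for all $s\ge\sigma_J$. At $s=\sigma_J$, equations (7) and (12) give
$$L=\frac n{2J+\kappa}+o(1)\asymp\sqrt n,\qquad\alpha=\frac\pi{2L}+O(L^{-3}),\qquad\gamma=\frac\pi2+o(1).$$
Substituting in (6), we obtain
$$\Theta_n(\sigma_J)=\frac\pi2(2J+\kappa)+\frac\pi2(1-\kappa)+o(1)=\Big(J+\frac12\Big)\pi+o(1). \tag{18}$$

**The other endpoint.** In Case Z, at $s=1$ we have $z_c=i(\pi/2-1)$. Thus $\alpha=\pi/2$ and $\gamma=0$, and
$$\Theta_n(1)=(n+1)\pi/2 .$$
In this case put $d=\lfloor(n+1)/2\rfloor$.

In Case P, let $s\to\infty$. Then $\alpha\to\pi/2$ by (11). Also $s\theta(s)=\theta(1/s)\to\pi/2$ and $\gamma\to-\pi/2$. Hence
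$$\Theta_n(s)\to n\pi/2 .$$
In this case put $d=\lfloor n/2\rfloor$.

**Counting zeros.** In both cases the continuous function $\Theta_n$ goes from the value (18) to a value greater than $d\pi-\pi/4$. So to the right of $\sigma_J$ there are disjoint intervals $I_{J+1}<\dots<I_{d-1}$ with the following property. On $I_j$, the function $\Theta_n$ goes from $j\pi+\pi/4$ to $j\pi+3\pi/4$ and stays between these values.

By Proposition 8(a), $c_n$ has a zero $\sigma_j$ inside $I_j$. By Proposition 8(b), $(-1)^jc_{n+1}(\sigma_j)<0$. Together with Proposition 10, this gives
$$0<\sigma_0<\dots<\sigma_{d-1},\qquad F_{n+1}(-\sigma_j)=0,\qquad(-1)^jF_{n+2}(-\sigma_j)<0. \tag{19}$$

In Case P we have $\deg P_{n+1}\le d$, so these are all the zeros.

In Case Z all $\sigma_j$ are less than $1$. Palindromicity supplies the further zeros $-1/\sigma_j$, and the zero $-1$ when $n+1$ is odd. This gives $n+1$ distinct zeros, which is the degree.

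Thus $P_{n+1}$ and $Z_{n+1}$ have only simple negative zeros for all large $n$, uniformly in $G$.

**Interlacing.** Since $F_{n+2}(0)=1$, (19) shows that $F_{n+2}(-s)$ has an odd number of zeros in each of the $d$ intervals
$$(0,\sigma_0),\ (\sigma_0,\sigma_1),\ \dots,\ (\sigma_{d-2},\sigma_{d-1}).$$
By the count just made, applied with $n+1$ in place of $n$, it has $d$ or $d+1$ zeros in $(0,\infty)$ in Case P, and in $(0,1)$ in Case Z. So each listed interval contains exactly one zero, and any remaining zero in this range exceeds $\sigma_{d-1}$. This proves strict interlacing in Case P.

In Case Z the remaining zero exists exactly when $Z_{n+1}(-1)=0$. Otherwise $Z_{n+2}(-1)=0$. Reflecting by $s\mapsto1/s$ gives strict interlacing on the whole negative axis. ∎
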